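\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bH}{\boldsymbol{\mathcal{H}}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\IF}{\mathcal{I}_{\mathrm{F}}}
\newcommand{\IB}{\mathcal{I}_{\mathrm{B}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\proofpart}[1]{\par\medskip\noindent\underline{#1}\par\smallskip\noindent}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Sharp Convergence Rates for Projective Splitting}
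\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projective splitting solves monotone inclusions one operator at a time and
tolerates skipped operators and outdated information. Johnstone and Eckstein
proved an ergodic $O(1/k)$ function value rate for its synchronous form and left
the asynchronous, block-iterative case open. We strengthen their theorem in two
directions. First, we prove the optimal rate $O(1/N)$ for the asynchronous,
block-iterative method, where $N$ counts epochs. The delays may be unbounded,
and the constant does not depend on them. Second, we show that the last iterate
of the synchronous method converges at a rate $O(k^{-\theta/2})$ with an
explicit $\theta>0$. For two operators with unit stepsizes, we determine the
exact worst-case exponent for every relaxation parameter and error tolerance.
In particular, the last-iterate rate $O(1/\sqrt k)$ of Douglas--Rachford
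splitting does not extend to projective splitting. For inclusions, it fails even
with exact resolvents and constant parameters.
\end{abstract}

\section{Introduction}
Let $\calH_0,\ldots,\calH_n$ be real Hilbert spaces with $\calH_n=\calH_0$. We
seek $z\in\calH_0$ such that
\begin{equation}\label{mono}
0\in\sum_{i=1}^n G_i^*T_iG_iz,
\end{equation}
where each $T_i$ is maximal monotone on $\calH_i$, each $G_i:\calH_0\to\calH_i$
is bounded and linear, and $G_n=I$. Taking $T_i=\partial f_i$ leads to the convex
program
\begin{equation}\label{opt}
F^*=\min_{z\in\calH_0}F(z),\qquad F(z)=\sum_{i=1}^n f_i(G_iz).
\end{equation}

Projective splitting is due to Eckstein and Svaiter \cite{ES08,ES09}. It was
extended to linear compositions in \cite{ACS}, to asynchronous and
block-iterative operation in \cite{CE,E17}, and to forward steps in \cite{JEf}.
The main theorem of Johnstone and Eckstein \cite{JE} states that, when all
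$G_i=I$, weighted averages of the iterates have objective error $O(1/k)$. It
requires every operator to be processed at every iteration from current data, so
it excludes the features that most distinguish the method. It also leaves open
how fast the iterates converge without averaging.

\medskip\noindent{\bf Contributions}
\begin{enumerate}
\item For the asynchronous, block-iterative method with linear compositions, we
prove an $O(1/N(k))$ function value rate, where $N(k)$ is the number of epochs up
to iteration $k$ (Theorem~\ref{thmErg}). If the data are never more than $D$
iterations old, this is $O(D/k)$. The order is optimal.
\item For the synchronous method, we prove a last-iterate rate $O(k^{-\theta/2})$
for residuals and function values, with no further assumption on the operators
(Theorem~\ref{thmLast}).
\item For $n=2$ with unit stepsizes, we compute the best $\theta$ as a function
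of the relaxation parameter and the error tolerance. The upper and lower bounds
agree up to a constant factor, and $\theta<1$ for every positive tolerance
(Theorem~\ref{thmSharp}).
\item We show that no positive exponent is valid for all stepsizes, even for
$n=2$ with exact resolvents, a constant stepsize, and no relaxation
(Theorem~\ref{thmExact}).
\end{enumerate}

Two lemmas drive the upper bounds. With outdated information, the projection
steplengths, which are also the averaging weights, may vanish.
Lemma~\ref{lemVolterra} shows that if their sum is small, then the current
residual is exponentially small. For the last iterate, the obstacle is that the
residual need not decrease. Lemma~\ref{lemLast} replaces it by a potential built
from a moving average of the past.

Our last-iterate results cover only synchronous operation. Outside the class of
Theorem~\ref{thmSharp}, we do not claim that our exponent is the best possible.
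All lower bounds are worst-case bounds, in which the instance may depend on $k$.

Sections~\ref{secPre} and~\ref{secAlg} give the assumptions and the algorithm.
Section~\ref{secOld} collects standard estimates, and Section~\ref{secNew} proves
the new lemmas. Sections~\ref{secErg} and~\ref{secLast} derive the two rates.
Section~\ref{secTwo} treats $n=2$.

\medskip\noindent{\bf Comparison with earlier work}\par\smallskip\noindent
Besides \cite{JE}, complexity bounds for synchronous variants appear in
\cite{Mac,ANM}. They concern averages or the best iterate so far. Linear rates
are known under additional regularity \cite{JE,Gis}. The asynchronous analyses in
\cite{CE,E17,JEf,Bui,Mad} establish convergence for bounded delays, without a
rate. For exact Douglas--Rachford splitting, Davis and Yin \cite{DY} showed that
the last-iterate objective error is $o(1/\sqrt k)$ and that this order is
essentially sharp. Their proof uses nonexpansiveness of the iteration, which
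projective splitting lacks in general. We know of no earlier rate for the
asynchronous method, and of no earlier last-iterate rate for general projective
splitting under monotonicity alone.

We borrow several ideas. Telescoping at an arbitrary reference point is standard
in ergodic analysis; see \cite{MS}. Measuring asynchronous progress in epochs is
also standard \cite{BT,MIM}. Comparing the last iterate with a moving average of
its predecessors was used for subgradient methods by Zamani and Glineur
\cite{ZG}. The use of two nearly parallel subspaces and a distance function in
Theorem~\ref{thmSharp} follows \cite{DY}.

\section{Mathematical Preliminaries}\label{secPre}
\subsection{Notation}
Fix $\gamma>0$. We write points of $\bH=\calH_0\times\cdots\times\calH_{n-1}$ as
$p=(z,\bw)=(z,w_1,\ldots,w_{n-1})$, and set
\[
\|p\|^2=\gamma\|z\|^2+\sum_{i<n}\|w_i\|^2,\qquad w_n=-\sum_{i<n}G_i^*w_i.
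\]
Thus $\sum_{i=1}^n\ip{G_iz'}{w_i}=0$ for every $z'\in\calH_0$. Let
$\mathcal E_i:\bH\to\calH_i^2$ be the map $p\mapsto(G_iz,w_i)$, and let
\[
\Gamma^2=\max\Big\{1,\ \gamma,\ \sum_{i=1}^n\|\mathcal E_i\|^2\Big\}.
\]
For $\zeta=(a_i,b_i)_{i=1}^n\in\prod_i\calH_i^2$, put
$Q(\zeta)=\sum_i\ip{a_i}{b_i}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Q}
|Q(\zeta+\zeta')-Q(\zeta)|\le\|\zeta\|\|\zeta'\|+\tfrac12\|\zeta'\|^2.
\end{equation}
We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$. For vectors and operators,
$O(\cdot)$ bounds the norm.

\subsection{Assumptions on Problem (\ref{mono})}
\begin{assumption}\label{assMono}
The operators $T_i$ are maximal monotone. The indices are partitioned into sets
$\IF$ and $\IB$, and for $i\in\IF$ the operator $T_i$ is everywhere defined and
$L_i$-Lipschitz. The Kuhn--Tucker set
$\calS=\{p\in\bH: w_i\in T_iG_iz,\ i=1,\ldots,n\}$ is nonempty.
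\end{assumption}
\noindent We fix any $p^*=(z^*,\bw^*)\in\calS$ and put $R=\|p^1-p^*\|$, where
$p^1$ is the starting point.

\section{The Algorithm}\label{secAlg}
\subsection{The Hyperplane}
Given pairs with $y_i^k\in T_ix_i^k$, define $u_i^k=x_i^k-G_ix_n^k$ and
\begin{gather*}
\varphi_k(p)=\sum_{i=1}^n\ip{G_iz-x_i^k}{y_i^k-w_i},\\
q^k=(x_n^k,y_1^k,\ldots,y_{n-1}^k),\qquad
g^k=\Big(\gamma^{-1}\sum_{i=1}^nG_i^*y_i^k,\ u_1^k,\ldots,u_{n-1}^k\Big).
\end{gather*}
Expanding the products shows that $\varphi_k(p)=\ip{g^k}{p-q^k}$. If $g^k=0$,
then $q^k\in\calS$, so we call $\|g^k\|$ the \emph{residual}.

\subsection{Projective Splitting}
We study the method of \cite{JEf}, with every operator processed at the first
iteration as in \cite{CE}.

\begin{algo}\label{alg}
Choose $p^1\in\bH$. For $k=1,2,\ldots$, do the following.
\begin{enumerate}
\item For each $i$, take an index $l=l(i,k)\in\{1,\ldots,k\}$, a stepsize
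$\rho=\rho_i^k$, and the pair with $y_i^k\in T_ix_i^k$ determined by
\begin{align*}
x_i^k+\rho y_i^k&=G_iz^l+\rho w_i^l+e_i^k &&\text{if } i\in\IB,\\
x_i^k&=G_iz^l-\rho(T_iG_iz^l-w_i^l) &&\text{if } i\in\IF.
\end{align*}
\item If $g^k=0$, return $q^k$. Otherwise set
\[
\alpha_k=\beta_k\max\{0,\varphi_k(p^k)\}/\|g^k\|^2,\qquad p^{k+1}=p^k-\alpha_kg^k.
\]
\end{enumerate}
\end{algo}

Here $e_i^k$ is the error in the resolvent computation. An operator that is
skipped at iteration $k$ keeps its previous index, stepsize, error, and pair.
Hence $l(i,k)$ describes both delays and block selection. The method is
\emph{synchronous} if $l(i,k)=k$ for all $i$ and $k$. Termination yields an exact
solution, so all statements below concern iterations before termination.

\subsection{Conditions on the Errors, Stepsizes, and Delays}
\begin{assumption}\label{assStep}
We have $0<\underline\rho\le\rho_i^k\le\overline\rho<\infty$ and
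$0<\ub\le\beta_k\le\ob<2$. There is $\sigma\in[0,1[$ such that
$\rho_i^kL_i\le\sigma$ for $i\in\IF$, while for $i\in\IB$ and $l=l(i,k)$,
\[
\ip{G_iz^l-x_i^k}{e_i^k}\ge-\sigma\|G_iz^l-x_i^k\|^2,\qquad
\ip{e_i^k}{y_i^k-w_i^l}\le\rho_i^k\sigma\|y_i^k-w_i^l\|^2.
\]
\end{assumption}
\noindent The hypotheses of \cite{JE} imply these, after enlarging $\sigma$ if
necessary.

\begin{assumption}\label{assDelay}
The index $\ell(k)=\min_i l(i,k)$ tends to infinity.
\end{assumption}
\noindent We can therefore choose $1=k_1<k_2<\cdots$ such that
$\ell(t)\ge k_{j-1}$ whenever $j\ge2$ and $t\ge k_j$. We call $[k_j,k_{j+1}[$ the
$j$th \emph{epoch} and put $N(k)=\max\{j:k_j\le k\}$. Then
\begin{equation}\label{epoch}
N(\ell(k))\ge N(k)-1.
\end{equation}
If $k-\ell(k)\le D$ for an integer $D\ge1$, we may take $N(k)=\lceil k/D\rceil$.
In the synchronous case we take $N(k)=k$.
Assumptions~\ref{assMono}--\ref{assDelay} are in force from now on.

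\section{Results Similar to \cite{JE,JEf}}\label{secOld}
Let $\zeta^k=(G_iz^k-x_i^k,\ y_i^k-w_i^k)_{i=1}^n$ and $\eta_k=\|\zeta^k\|$, so
that $\varphi_k(p^k)=Q(\zeta^k)$.

\begin{lemma}\label{lemBasic}
The pairs $(q^k,g^k)$ together with $(p^*,0)$ form a monotone set. For all
$p\in\bH$,
\begin{equation}\label{fejer}
\|p^{k+1}-p\|^2\le\|p^k-p\|^2+2\alpha_k\varphi_k(p).
\end{equation}
Moreover, $\|p^k-p^*\|\le R$ and
\begin{equation}\label{norms}
\|g^k\|\le\Gamma\eta_k,\qquad\|p^k-q^k\|\le\Gamma\eta_k,\qquad
\|p^{k+1}-p^k\|\le2\Gamma\eta_k.
\end{equation}
\end{lemma}
\begin{proof}
We have $\ip{q^k-q^t}{g^k-g^t}=\sum_i\ip{x_i^k-x_i^t}{y_i^k-y_i^t}\ge0$. This
computation also covers $(p^*,0)$, which arises from the pairs $(G_iz^*,w_i^*)$.
In particular, $\varphi_k(p^*)\le0$. Expanding the square in \eqref{fejer}, the
right side minus the left is $(2-\beta_k)\alpha_k\varphi_k(p^k)\ge0$. Taking
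$p=p^*$ gives $\|p^k-p^*\|\le R$.

Write $\zeta^k=(a_i,b_i)_i$. Differentiating $\varphi_k$ at $p^k$ gives
$\ip{g^k}{p}=\sum_i(\ip{G_iz}{b_i}-\ip{a_i}{w_i})\le\Gamma\eta_k\|p\|$. Finally,
$\|p^k-q^k\|^2=\gamma\|a_n\|^2+\sum_{i<n}\|b_i\|^2$ and
$\alpha_k\|g^k\|\le2\|p^k-q^k\|$.
\end{proof}

\begin{lemma}\label{lemAngle}
Let $l=l(i,k)$, $\rho=\rho_i^k$, $a=G_iz^l-x_i^k$, and $b=y_i^k-w_i^l$. Then
\begin{equation}\label{err}
\ip{a}{\rho b}\ge(1-\sigma)\max\{\|a\|^2,\|\rho b\|^2\}.
\end{equation}
Hence $\ip ab\ge\xi(\|a\|^2+\|b\|^2)$, where
$\xi=(1-\sigma)/(\overline\rho+\underline\rho^{-1})\le\frac12$.
\end{lemma}
\begin{proof}
For $i\in\IB$ we have $e_i^k=\rho b-a$, and \eqref{err} is equivalent to the two
error conditions. For $i\in\IF$ we have $\|\rho b-a\|\le\sigma\|a\|$. Therefore
$\ip a{\rho b}\ge(1-\sigma)\|a\|^2$ and
$2\ip a{\rho b}\ge\|\rho b\|^2+(1-\sigma^2)\|a\|^2\ge2\|\rho b\|^2/(1+\sigma)$.
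\end{proof}

\section{New Lemmas Behind the Rates}\label{secNew}
\subsection{Short Steps Force a Small Residual}
Call iteration $k$ \emph{regular} if $\varphi_k(p^k)\ge\xi\eta_k^2/2$. By
Lemma~\ref{lemAngle}, every $k$ with $\ell(k)=k$ is regular. This includes $k=1$.

\begin{lemma}\label{lemReg}
If $k$ is not regular, then $\eta_k\le(5\Gamma/\xi)\max_i\|p^k-p^{l(i,k)}\|$. If
$k$ is regular, then $\alpha_k\ge\ua\triangleq\ub\xi/(2\Gamma^2)$, and
\begin{equation}\label{compare}
\eta_k\le\frac3\xi\big\|(G_iz^k-x_i,\ y_i-w_i^k)_{i=1}^n\big\|
\quad\text{whenever } y_i\in T_ix_i\text{ for all } i.
\end{equation}
In both cases, $\eta_k\le10\Gamma R/\xi$.
\end{lemma}
\begin{proof}
Let $\zeta'$ collect the pairs $(a,b)$ of Lemma~\ref{lemAngle}, and put
$\epsilon=\|\zeta^k-\zeta'\|\le\Gamma\max_i\|p^k-p^{l(i,k)}\|$. Then
$Q(\zeta')\ge\xi(\eta_k-\epsilon)^2\ge\xi\eta_k^2-\eta_k\epsilon$, so \eqref{Q}
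gives $Q(\zeta^k)\ge\xi\eta_k^2-2\eta_k\epsilon-\epsilon^2/2$. If
$\epsilon\le\xi\eta_k/5$, then $k$ is regular. This proves the first claim.

Now let $k$ be regular. The bound on $\alpha_k$ follows from \eqref{norms}. If
$\zeta''$ is the vector in \eqref{compare}, monotonicity gives
$Q(\zeta^k-\zeta'')\le0$. By \eqref{Q},
$\xi\eta_k^2/2\le\eta_k\|\zeta''\|+\|\zeta''\|^2/2$, which is impossible if
$\|\zeta''\|<\xi\eta_k/3$.

For the last claim, use $\|p^k-p^l\|\le2R$ in the first case and
$(x_i,y_i)=(G_iz^*,w_i^*)$ in the second.
\end{proof}

\begin{lemma}\label{lemVolterra}
Let $A_k=\sum_{t=1}^k\alpha_t$ and $\xi_2=90\Gamma^4/(\ub\xi^2)$. Then
\[
\eta_k\le\eta_1\,2^{1-N(k)}\exp(4\xi_2A_k).
\]
\end{lemma}
\begin{proof}
Put $\xi_1=10\Gamma^2/(\ub\xi)$. Since
$\|p^{t+1}-p^t\|\le\Gamma\alpha_t\eta_t$, Lemma~\ref{lemReg} gives
\begin{equation}\label{cases}
\eta_k\le\xi_1\sum_{t=\ell(k)}^{k-1}\alpha_t\eta_t\quad(k\text{ not regular}),
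\qquad
\eta_k\le\xi_1\alpha_k\eta_k\quad(k\text{ regular}).
\end{equation}
If $k\ge2$ is regular, apply \eqref{compare} to the pairs from iteration $k-1$:
\[
\eta_k\le(3/\xi)\big(\eta_{k-1}+\Gamma\|p^k-p^{k-1}\|\big)
\le(9\Gamma^2/\xi)\eta_{k-1}.
\]
Then bound $\eta_{k-1}$ by \eqref{cases}. For every $k\ge2$, regular or not, we
obtain
\[
\eta_k\le\xi_2\sum_{t=\min\{\ell(k),\ell(k-1)\}}^{k-1}\alpha_t\eta_t.
\]
By \eqref{epoch}, each $t$ in this sum has $N(t)\ge N(k)-2$. Thus
$s_k=2^{N(k)}\eta_k$ satisfies
$s_k\le S_k\triangleq s_1+4\xi_2\sum_{t<k}\alpha_ts_t$. It follows that
$S_{k+1}\le(1+4\xi_2\alpha_k)S_k$, and so $s_k\le s_1\exp(4\xi_2A_k)$.
\end{proof}

\subsection{A Last-Iterate Estimate}
The next lemma is independent of Algorithm~\ref{alg}, and its notation is local.

\begin{lemma}\label{lemLast}
In a real Hilbert space, let $\{(q_t,g_t)\}_{t=1}^k\cup\{(p^*,0)\}$ be a monotone
set. Let $p_{t+1}=p_t-\alpha_tg_t$ with $0<\ua\le\alpha_t\le\oa$, and put
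$d_t=\frac12(p_t+p_{t+1})-q_t$. Suppose that, for some $\nu>0$ and
$\theta\in\,]0,1]$,
\begin{equation}\label{sector}
4\nu\ip{d_t}{g_t}\ge\theta\|d_t+\nu g_t\|^2\qquad(1\le t\le k).
\end{equation}
Then $\|g_k\|\le C\|p_1-p^*\|\,k^{-\theta/2}$, where $C$ depends only on
$\theta,\nu,\ua,\oa$.
\end{lemma}
\begin{proof}
Replacing $(g_t,\alpha_t)$ by $(\nu g_t,\alpha_t/\nu)$, we may assume $\nu=1$. Put
$R=\|p_1-p^*\|$, $c=1/\theta$, and $h_t=d_t+g_t$. By \eqref{sector},
$\|d_t\|^2+\|g_t\|^2\le\|h_t\|^2$ and
\[
\|p_{t+1}-p^*\|^2-\|p_t-p^*\|^2=-2\alpha_t\ip{g_t}{d_t+q_t-p^*}
\le-\tfrac12\ua\theta\|h_t\|^2.
\]
Hence $\sum_t\|h_t\|^2=O(R^2)$, and we may assume $k\ge2$.

\proofpart{Part 1: The potential}
Let $\Lambda$ be a large constant. It is fixed at the end of Part~3, and until
then the implied constants do not depend on it. Define
\[
\lambda_t=\Big(\Lambda^2+2c\sum_{j=t}^{k-1}\alpha_j\Big)^{1/2}\quad(t\le k),\qquad
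\omega_t=\frac{2\alpha_t}{\lambda_t+\lambda_{t+1}},\quad
\tau_t=\frac{\omega_t}{1+\omega_t/2}\quad(t<k).
\]
Then $\lambda_{t+1}-\lambda_t=-c\omega_t$ and
$\tau_t\asymp\omega_t\asymp1/\lambda_t$. Let $\pi_1$ be the unit mass at
$(p^*,0)$, and let $\pi_{t+1}$ be $(1-\tau_t)\pi_t$ plus a mass $\tau_t$ at
$(q_t,g_t)$. Denote the mean of $\pi_t$ by $(m_t,y_t)$, and put
\[
\eps_t=\int\ip{q-m_t}{g-y_t}\,d\pi_t(q,g),\qquad P_t=\ip{q_t-m_t}{g_t-y_t}.
\]
The average of $\ip{q-q'}{g-g'}$ under $\pi_t\otimes\pi_t$ is $2\eps_t$, and the
average of $\ip{q_t-q}{g_t-g}$ under $\pi_t$ is $\eps_t+P_t$. Monotonicity and
the definition of $\pi_{t+1}$ thus give
\begin{equation}\label{cov}
\eps_t\ge0,\qquad\eps_t+P_t\ge0,\qquad
\eps_{t+1}=(1-\tau_t)\eps_t+\tau_t(1-\tau_t)P_t.
\end{equation}
With $H_t=p_t-m_t+(\lambda_t+1)y_t$, our potential is
\[
V_t=\eps_t+(\lambda_t+1-c/2)\|y_t\|^2+\theta\|H_t-cy_t\|^2
\asymp\eps_t+\lambda_t\|y_t\|^2+\|H_t\|^2.
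\]

\proofpart{Part 2: The change in one step}
Fix $t<k$, and let $\Delta$ denote the increment from $t$ to $t+1$. Drop the index
$t$ from $q,g,d,h,\omega,\tau$. Let $\lambda,m,y$ be the averages of the
corresponding values at $t$ and $t+1$, and put
\[
H=q+d-m+(\lambda+1)y,\qquad X=\|h\|^2+\|H\|^2+\|y\|^2,\qquad
\delta=(2-c)\omega/\lambda.
\]
The choice of $\tau$, together with $\alpha_t=\omega\lambda$, gives the exact
identities
\begin{equation}\label{incr}
\begin{gathered}
\Delta y_t=\omega(g-y),\qquad\Delta m_t=\omega(q-m),\qquad
\Delta H_t=\omega(h-H-cy),\\
\tfrac12(H_t+H_{t+1})=H-\tfrac c4\omega^2(g-y).
\end{gathered}
\end{equation}
Also $P_t=(1+\omega/2)^2\ip{q-m}{g-y}$. Consequently,
\[
(2\tau-\tau^2)P_t=2\omega\ip{H-d-(\lambda+1)y}{g-y},\qquad
P_t=-\lambda\ip y{g-y}+O(X).
\]
For large $\Lambda$ we have $\delta\le\tau$. Adding
$(\tau-\delta)(\eps_t+P_t)\ge0$ to the recursion in \eqref{cov} gives
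$\Delta\eps_t\le-\delta\eps_t+(2\tau-\tau^2-\delta)P_t$. The three terms of $V_t$
therefore satisfy
\begin{align*}
\Delta\eps_t&\le-\delta\eps_t+2\omega\ip{H-d}{g-y}
-\omega(2\lambda+c)\ip y{g-y}+O(\omega X/\lambda),\\
\Delta\big[(\lambda_t+1-\tfrac c2)\|y_t\|^2\big]
&\le\omega(2\lambda+2-c)\ip y{g-y}-c\omega\|y\|^2,\\
\theta\Delta\|H_t-cy_t\|^2&=2\omega\ip{\theta H-y}{h-H-cg}+O(\omega^3X).
\end{align*}
Add these relations. Since $c\theta=1$ and $h=d+g$, the result is
\[
\Delta V_t\le-\delta(\eps_t+\lambda\|y\|^2)
+\omega\big(2\theta\ip H{h-H}-2\ip dg\big)+O(\omega X/\lambda).
\]
By \eqref{incr}, $V_t=\eps_t+\lambda\|y\|^2+O(X)$. Using \eqref{sector}, we
conclude that for some constant $K$,
\begin{equation}\label{onestep}
V_{t+1}\le(1-\delta)V_t-\tfrac12\theta\omega\|h-2H\|^2+K\omega X/\lambda_t.
\end{equation}

\proofpart{Part 3: Absorbing the remainder}
By \eqref{incr} and Young's inequality,
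\[
\Delta\|H_t\|^2=2\omega\ip H{h-H-cy}+O(\omega^3X)
\ge\omega\big(\|H\|^2-\|h-2H-cy\|^2\big)-O(\omega^3X).
\]
We also have $X\le9\|H\|^2+2\|h-2H\|^2+\|y\|^2$ and
$\|y\|^2\le2\|y_t\|^2+O(\omega^2X)$. Combine these three bounds. For large
$\Lambda$, the terms $O(\omega^3X)$ total at most $\omega X/10$, so
\[
\omega X\le10\Delta\|H_t\|^2+O(\omega)\big(\|h-2H\|^2+\|y_t\|^2\big).
\]
Insert this in \eqref{onestep}. For large $\Lambda$, the coefficient of
$\|h-2H\|^2$ remains negative. Put $U_t=V_t-10K\|H_t\|^2/\lambda_t$. Since
$\lambda_{t+1}\le\lambda_t$, we get
\[
U_{t+1}\le U_t-\delta V_t+O(\lambda_t^{-2})\|y_t\|^2.
\]
Now $U_t=(1+O(1/\lambda_t))V_t$ and $\|y_t\|^2=O(V_t/\lambda_t)$. Fix $\Lambda$
large enough for all of the above and for $V_t/2\le U_t\le V_t$. Then
$U_{t+1}\le(1-\delta+O(\lambda_t^{-3}))U_t$. Moreover,
$\delta=(2\theta-1)\ln(\lambda_t/\lambda_{t+1})+O(\lambda_t^{-3})$, and
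$\sum_t\lambda_t^{-3}=O(1)$ because $\lambda_t^2\asymp1+k-t$. Therefore
\begin{equation}\label{decay}
V_k=O\big(\lambda_t^{1-2\theta}V_t\big)\qquad(1\le t\le k).
\end{equation}

\proofpart{Part 4: A good starting index, and the final step}
For $t\le k/2$ we have $\lambda_t\asymp1/\tau_t\asymp\sqrt k$. Hence, if
nonnegative numbers satisfy $s_{t+1}\le(1-\tau_t)s_t+\tau_tb_t$, summation gives
\[
\sum_{t\le k/2}s_t=O\Big(\sqrt k\,s_1+\sum_{t\le k/2}b_t\Big).
\]
By \eqref{incr},
\[
y_{t+1}=(1-\tau_t)y_t+\tau_tg_t,\qquad
H_{t+1}=(1-\tau_t)H_t+\tau_tO(\|h_t\|+\|y_t\|).
\]
Since $p_t-q_t=d_t+\alpha_tg_t/2=O(\|h_t\|)$, we also have
\begin{equation}\label{Pt}
P_t=\ip{H_t-(\lambda_t+1)y_t-(p_t-q_t)}{g_t-y_t}
=O\big(\|H_t\|^2+\lambda_t\|h_t\|^2+\lambda_t\|y_t\|^2\big).
\end{equation}
Initially $y_1=0$, $\|H_1\|=R$, and $\eps_1=0$. Using convexity of $\|\cdot\|^2$,
apply the summation bound successively to $s_t=\|y_t\|^2$, $\|H_t\|^2$, and
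$\eps_t$. The three sums are $O(R^2)$, $O(\sqrt kR^2)$, and $O(\sqrt kR^2)$.
Thus $\sum_{t\le k/2}V_t=O(\sqrt kR^2)$, and some $t\le k/2$ has
$V_t=O(R^2/\sqrt k)$. By \eqref{decay}, $V_k=O(R^2k^{-\theta})$.

Finally, $\lambda_k=\Lambda$ and $\ip{p_k-q_k}{g_k}\ge\frac\theta4\|h_k\|^2$. The
inequality $\eps_k+P_k\ge0$ and the identity in \eqref{Pt} give
$\|h_k\|^2=O(V_k+\sqrt{V_k}\,\|h_k\|)$. Hence
$\|g_k\|^2\le\|h_k\|^2=O(V_k)=O(R^2k^{-\theta})$.
\end{proof}

\section{Asynchronous Function Value Convergence Rate}\label{secErg}
\subsection{Assumptions and Error Measures}
\begin{assumption}\label{assOpt}
Each $T_i$ is the subdifferential of a closed proper convex function $f_i$.
\end{assumption}
\noindent In this case $z^*$ solves \eqref{opt}. To evaluate all the $f_i$ at one
point we need, as in \cite{JE}, all but one of them to be Lipschitz.

\begin{assumption}\label{assLip}
There is an index $j$ with $G_j=I$ such that each $f_i$ with $i\ne j$ is
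$M_i$-Lipschitz on a convex set containing all the points $x_i^t$ and $G_ix_j^t$.
\end{assumption}
\noindent These points are bounded by Lemmas~\ref{lemBasic} and~\ref{lemReg}, so
Lipschitz continuity on bounded sets suffices.

A bar denotes a weighted average, as in
$\bar x_i^k=A_k^{-1}\sum_{t\le k}\alpha_tx_i^t$. Note that $A_k\ge\alpha_1>0$ and
$\bar g^k=(p^1-p^{k+1})/A_k$. Put
\[
E_1=1+10\Gamma^2/\xi,\qquad E_2=\|\bw^*\|+E_1R,\qquad
E_3=E_2+\sum_{i\ne j}M_i(1+\|G_i\|).
\]

\begin{lemma}\label{lemTransfer}
Let hats denote either the averaged quantities at iteration $k$ or the current
ones. Then $\sum_i\|\hat x_i^k-G_i\hat x_n^k\|^2\le\|\hat g^k\|^2$. Under
Assumption~\ref{assOpt},
\[
\Big|\sum_{i=1}^nf_i(\hat x_i^k)-F^*\Big|\le E_2\|\hat g^k\|.
\]
If Assumption~\ref{assLip} also holds, then $F(\hat x_j^k)-F^*\le E_3\|\hat g^k\|$.
\end{lemma}
\begin{proof}
The first claim follows from the definition of $g^k$. Next, summing \eqref{fejer}
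gives
\[
-\bar\varphi_k(p)\le\frac{\|p^1-p\|^2-\|p^{k+1}-p\|^2}{2A_k}\le\ip{\bar g^k}{p^1-p}.
\]
For the current quantities, $-\varphi_k(p)=\ip{g^k}{q^k-p}$ and
$\|q^k-p^*\|\le\Gamma\eta_k+R\le E_1R$. In both cases,
$-\hat\varphi_k(z^*,0)\le E_2\|\hat g^k\|$. The subgradient inequality gives
$\sum_if_i(x_i^t)-F^*\le-\varphi_t(z^*,0)$, so convexity yields the upper bound on
the objective error. The lower bound follows from
\[
\sum_if_i(\hat x_i^k)-F^*\ge\sum_i\ip{w_i^*}{\hat x_i^k-G_iz^*}
=\sum_{i<n}\ip{w_i^*}{\hat u_i^k}\ge-\|\bw^*\|\|\hat g^k\|.
\]
For the last claim, use $G_i\hat x_j^k-\hat x_i^k=G_i\hat u_j^k-\hat u_i^k$.
\end{proof}

\subsection{Main Result}
\begin{theorem}\label{thmErg}
Suppose Assumptions~\ref{assMono}--\ref{assDelay} hold. Let hats denote the
averaged quantities if $\|\bar g^k\|\le\|g^k\|$, and the current ones otherwise.
Put $E_4=24\xi_2$. Then the following hold.
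\begin{enumerate}
\item The residual satisfies
\[
\Big(\sum_i\|\hat x_i^k-G_i\hat x_n^k\|^2\Big)^{1/2}\le\|\hat g^k\|\le\frac{E_4R}{N(k)}.
\]
\item Under Assumption~\ref{assOpt},
$\big|\sum_if_i(\hat x_i^k)-F^*\big|\le E_2E_4R/N(k)$.
\item If Assumption~\ref{assLip} also holds, then
$F(\hat x_j^k)-F^*\le E_3E_4R/N(k)$.
\end{enumerate}
In the synchronous case, the same bounds hold for the averages themselves, with
$N(k)=k$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemTransfer}, it suffices to bound $\|\hat g^k\|$. Write $N=N(k)$.
If $A_k\ge N\ln2/(8\xi_2)$, then $\|\bar g^k\|\le2R/A_k\le E_4R/N$. Otherwise,
Lemmas~\ref{lemReg} and~\ref{lemVolterra} give
\[
\|g^k\|\le\Gamma\eta_k\le(20\Gamma^2R/\xi)\,2^{-N/2}\le E_4R/N.
\]
In the synchronous case every iteration is regular, so
$\|\bar g^k\|\le2R/(\ua k)\le E_4R/k$.
\end{proof}

The last assertion recovers the rate of \cite{JE}. The choice between the two
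outputs needs no problem constants and does not alter the iteration.

\subsection{Sharpness}
In the following two examples $n=1$, $\calH_0=\mathbb R$, $\gamma=\rho_1^k=1$, and
the backward steps are exact.

\emph{The order $1/N(k)$ is optimal.} Given any epochs and any $k$, take
$l(1,t)=k_{N(t)}$, $\beta_t=1$, $z^1=R$, and $f_1(x)=\epsilon|x|$ with
$\epsilon=R/(2N(k))$. Then $x_1^t=R-N(t)\epsilon\ge R/2$ for $t\le k$. Every
convex combination of these points has objective error at least $R^2/(4N(k))$.

\emph{The averages alone can fail, even with delay one.} Let $f_1$ be even, with
$f_1'(x)=\sqrt x-x$ on $[0,\frac14]$ and $f_1'(x)=\frac14$ for $x\ge\frac14$. Its
only minimizer is $0$, and its proximal map is $z\mapsto z^2$ on $[0,\frac12]$.
Take $l(1,t)=\max\{1,t-1\}$, $z^1=\frac12$, $\beta_1=2-2^{2-\sqrt2}$, and
$\beta_t=1$ for $t\ge2$. Then $z^t=2^{-2^{(t-1)/2}}$, and for $t\ge2$,
\[
x_1^t=z^{t+1},\qquad
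\alpha_t=\frac{z^t-z^{t+1}}{z^{t-1}-z^{t+1}}\le\frac{z^t}{z^{t-1}}.
\]
Thus $\sum_t\alpha_t<\infty$, and $\bar x_1^k$ tends to a positive limit.

\section{Last-Iterate Convergence Rate}\label{secLast}
\begin{theorem}\label{thmLast}
Suppose Assumptions~\ref{assMono} and~\ref{assStep} hold and the method is
synchronous. Then
\begin{equation}\label{last}
\|g^k\|\le CRk^{-\theta/2},\qquad\text{where }\ \theta=(1-\ob/2)\,\xi/\Gamma^2
\end{equation}
and $C$ depends only on $\ub,\ob,\xi,\Gamma$. Under Assumption~\ref{assOpt}, and
also Assumption~\ref{assLip} for the second bound,
\[
\Big|\sum_if_i(x_i^k)-F^*\Big|\le CE_2Rk^{-\theta/2},\qquad
F(x_j^k)-F^*\le CE_3Rk^{-\theta/2}.
\]
More generally, these bounds hold for any $\theta\in\,]0,1]$ such that
\eqref{sector} is satisfied with $(p_t,q_t,g_t)=(p^t,q^t+Sg^t,g^t)$ for some
$\nu>0$ and some bounded skew-adjoint operator $S$. In that case $C$ also depends
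on $\theta$ and $\nu$.
\end{theorem}
\begin{proof}
Lemma~\ref{lemAngle} and \eqref{norms} give
$\xi\eta_t^2\le\varphi_t(p^t)\le\Gamma\eta_t\|g^t\|$. Hence
$\ua\le\alpha_t\le2\Gamma\eta_t/\|g^t\|\le2\Gamma^2/\xi$. Replacing $q^t$ by
$q^t+Sg^t$ preserves the monotonicity in Lemma~\ref{lemBasic}. The general
statement now follows from Lemmas~\ref{lemLast} and~\ref{lemTransfer}.

To obtain the exponent in \eqref{last}, take $S=0$ and $\nu=1$. The vector $d_t$ is
$p^t-q^t$ with its component along $g^t$ multiplied by $1-\beta_t/2$. Therefore
$\ip{d_t}{g^t}\ge(1-\ob/2)\xi\eta_t^2$ and $\|d_t+g^t\|\le2\Gamma\eta_t$, which
gives \eqref{sector}.
\end{proof}

\section{Sharp Exponents when $n=2$}\label{secTwo}
In this section $n=2$, $G_1=I$, $\gamma=1$, $\IB=\{1,2\}$, and the method is
synchronous. In formulas with two signs, the upper sign refers to operator~1 and
the lower to operator~2. We write $\ii$ for the imaginary unit, and regard complex
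Hilbert spaces as real ones by taking the real part of the inner product.

\subsection{Unit Stepsizes with Relative Errors}
\begin{theorem}\label{thmSharp}
Let $\rho_i^k=1$ and $\beta_k=\beta\in\,]0,2[$, and let $\sigma\in[0,1[$ be the
tolerance in Assumption~\ref{assStep}. Define
\[
\theta=2\Bigg(1+\sqrt{1+\frac{4\sigma(2-\sigma)}{(1-\sigma)^2(2-\beta)^2}}\Bigg)^{-1}.
\]
\begin{enumerate}
\item The bounds of Theorem~\ref{thmLast} hold with this $\theta$.
\item If $\sigma>0$, there are constants $c_*,M>0$, depending only on $\sigma$ and
$\beta$, with the following property. For every $k$, there are an instance of
\eqref{opt}, with $f_1$ being $M$-Lipschitz and $p^*=0$, and a run with $R=1$ such
that
\[
\|g^k\|\ge c_*k^{-\theta/2}\qquad\text{and}\qquad F(x_2^k)-F^*\ge c_*k^{-\theta/2}.
\]
\end{enumerate}
\end{theorem}
\noindent For $\sigma=0$ we have $\theta=1$, which is the Douglas--Rachford order
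of \cite{DY}.

\begin{proof}
Put $c=1-\sigma$, $\kappa=1-\beta/2$, and $\nu=(1-(1-\kappa^2)c^2)^{1/2}$, so that
$\theta=2\kappa c/(\kappa c+\nu)$. For vectors $r$ and $v\ne0$, let
$\chi=\ip rv/\|v\|^2$ and $d=r-\frac\beta2\chi v$. Then
$\ip dv=\kappa\chi\|v\|^2$ and $\|d\|^2=\|r\|^2-(1-\kappa^2)\chi^2\|v\|^2$.
Substitution gives
\begin{equation}\label{ident}
\frac{4\nu}\theta\ip dv-\|d+\nu v\|^2
=\Big[\frac2c\ip rv-\|r\|^2-\|v\|^2\Big]+(1-\kappa^2)(\chi-c)^2\|v\|^2.
\end{equation}

\proofpart{Part 1: The upper bound}
Take $S(z,w)=\frac12(w,-z)$, $r=p^t-q^t-Sg^t$, and $v=g^t/2$. Then $d$ is the
vector $d_t$ in \eqref{sector}. Writing $\zeta^t=(a_i,b_i)_i$, we have
\[
r=\tfrac12(a_1+a_2,\ b_2-b_1),\qquad v=\tfrac12(b_1+b_2,\ a_2-a_1).
\]
So $2\ip rv=Q(\zeta^t)$ and $\|r\|^2+\|v\|^2=\eta_t^2/2$. By \eqref{err}, the
bracket in \eqref{ident} is nonnegative. Hence \eqref{sector} holds with $\nu/2$ in
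place of $\nu$.

\proofpart{Part 2: An extremal curve}
Now let $\sigma>0$, so that $\theta<1$. Put
$\psi(y)=(1+2\nu y/\theta)e^{-\nu y}$. Then
$\psi'+\nu\psi=(2\nu/\theta)e^{-\nu y}$ and
\[
\Psi\triangleq4\nu\psi\psi'-\theta(\psi'+\nu\psi)^2
=\frac{4\nu^2}{\theta^2}\big[1-\theta-(1-\theta-2\nu y)^2\big]e^{-2\nu y}.
\]
Under the probability density proportional to $y^{a-1}e^{-2\nu y}$, the variable
$2\nu y$ has mean and variance $a$. With integrals over $]0,\infty[$, it follows
that
\[
\int\Psi y^{-\theta}dy=0,\qquad\int\Psi y^{1/2-\theta}dy<0,\qquad
\frac{\int\psi\psi'y^{-\theta}dy}{\int\psi^2y^{-\theta}dy}
=\frac{\nu\theta}{2-\theta}=\kappa c.
\]
Note also that $\Psi(0)>0$.

For $K\ge1$ and small $t_1>0$, let $\mu$ be the measure on $[t_1,K^{-2}]$ with
density $t^{-\theta}(1-K\sqrt t)$ and an additional mass
$2t_1^{1-\theta}/(1-\theta)$ at $t_1$. For $s>0$, put $\eps_1=K/\sqrt s$,
$\eps_2=(t_1s)^{1-\theta}$, and $\eps=\eps_1+\eps_2$. If $f$ is a polynomial times
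$e^{-2\nu y}$, the substitution $y=ts$ shows that, as $\eps\to0$,
\[
J(f)\triangleq s^{1-\theta}\!\int f(ts)\,d\mu(t)
=\int fy^{-\theta}dy-\eps_1\!\int fy^{1/2-\theta}dy+\frac{f(0)}{1-\theta}\eps_2+o(\eps).
\]
Hence, for some $c_0>0$ and all small $\eps$,
\begin{equation}\label{J}
J(\Psi)\ge c_0\eps,\qquad J(\psi^2)\asymp1,\qquad
J(\psi\psi')/J(\psi^2)=\kappa c+O(\eps).
\end{equation}
The constants here depend only on $\sigma$ and $\beta$. In
$\calK=L^2(\mu;\mathbb C)$, consider the curve
\[
P(s)=t^{-1/2}\psi(ts)e^{\ii s\sqrt t}.
\]
It satisfies $P(s)-P'(s)/(\ii\sqrt t)=\ii\psi'(ts)e^{\ii s\sqrt t}$.

\proofpart{Part 3: Sampling the curve}
For $\alpha\in[0,2]$, set
\[
V=\frac{P(s+\alpha)-P(s)}\alpha,\qquad X=\frac V{\ii\sqrt t},\qquad
r=P(s+\alpha)-X,\qquad d=r-\frac\alpha2V,
\]
with $V=P'(s)$ when $\alpha=0$. Since $t\le1$, Taylor's formula gives, pointwise
in $t$,
\[
\big|V-\ii\psi(ts)e^{\ii s\sqrt t}\big|+\big|d-\ii\psi'(ts)e^{\ii s\sqrt t}\big|
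=O\big(\sqrt t\,(1+ts)e^{-\nu ts}\big).
\]
The right side has squared norm $O(s^{\theta-2})$ in $\calK$. As
$s^{-1/2}\le\eps/K$, \eqref{J} yields, uniformly in $\alpha$,
\begin{gather*}
s^{1-\theta}\|V\|^2\asymp1,\qquad\ip dV/\|V\|^2=\kappa c+O(\eps),\\
s^{1-\theta}\big(4\nu\ip dV-\theta\|d+\nu V\|^2\big)\ge\big(c_0-O(1/K)\big)\eps.
\end{gather*}
Fix $K$ so that the last expression is at least $c_0\eps/2$. Since $0<\beta c<2$,
for small $\eps$ the intermediate value theorem gives
$\alpha=\beta c+O(\eps)\in\,]0,2[$ with $\kappa\alpha=\beta\ip dV/\|V\|^2$. For
this $\alpha$, we have $\chi=\ip rV/\|V\|^2=\alpha/\beta=c+O(\eps)$. Thus
\eqref{ident} applies with $v=V$, and its last term is $O(\eps^2s^{\theta-1})$.
Consequently there is a constant $\eps_*\in\,]0,1[$ such that $\eps\le\eps_*$
implies
\begin{equation}\label{admissible}
\alpha=\beta\ip rV/\|V\|^2,\qquad2\ip rV\ge(1-\sigma)(\|r\|^2+\|V\|^2).
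\end{equation}

Set $s_{k+1}=(2K/\eps_*)^2$ and $t_1=(\eps_*/2)^{1/(1-\theta)}/(s_{k+1}+2k)$. Then
$\eps\le\eps_*$ for all $s\in[s_{k+1},s_{k+1}+2k]$. For $j=k,\ldots,1$, apply the
construction at $s=s_{j+1}$ and put $s_j=s_{j+1}+\alpha$. Call the resulting
vectors $V_j,X_j,r_j$, and let $P_j=P(s_j)$. Since $\psi$ is bounded,
\begin{equation}\label{size}
\|P_1\|^2=O\Big(\int t^{-1}d\mu\Big)=O(k^\theta),\qquad\|V_k\|\asymp1.
\end{equation}

\proofpart{Part 4: The optimization problem}
In $\calH_0=\calK^2$, let $f_1$ and $f_2$ be the indicator functions of the closed
subspaces $W_{1,2}=\{(X,\pm\sqrt tX):X\in\calK\}$. Put
\[
z^j=(P_j,0),\quad w_1^j=(0,-\ii P_j),\quad
x_{1,2}^j=(X_j,\mp\ii V_j),\quad y_{1,2}^j=(V_j,\mp\ii X_j).
\]
Since $V_j=\ii\sqrt tX_j$, we have $x_i^j\in W_i$ and $y_i^j\in W_i^\perp$.
Moreover, $z^j-x_{1,2}^j=(r_j,\pm\ii V_j)$ and
$y_{1,2}^j-w_{1,2}^j=(V_j,\pm\ii r_j)$. So the inequality in \eqref{admissible} is
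exactly the error condition \eqref{err}. Also
$g^j=2\big((V_j,0),(0,-\ii V_j)\big)$ and $\varphi_j(p^j)=4\ip{r_j}{V_j}$. So the
equality in \eqref{admissible} shows that the relaxed projection maps $p^j$ to
$p^{j+1}$. We have therefore described a run of Algorithm~\ref{alg}, with $p^*=0$.

For this run, $\|g^k\|=\sqrt8\,\|V_k\|$ and
$\dist(x_2^k,W_1)=\|2V_k/\sqrt{1+t}\|\ge\sqrt2\,\|V_k\|$. Rescale it so that $R=1$.
By \eqref{size}, both quantities are then at least a constant times
$k^{-\theta/2}$. Lemma~\ref{lemReg} gives
$\|y_1^j\|\le M\triangleq1+10\Gamma/\xi$. Hence the run remains valid when $f_1$
is replaced by $M\dist(\cdot,W_1)$, and then
$F(x_2^k)-F^*=M\dist(x_2^k,W_1)$.
\end{proof}

\subsection{Exact Resolvents with a Constant Stepsize}
The last result shows that slow convergence also occurs without errors.

\begin{theorem}\label{thmExact}
For every $\theta\in\,]0,1[$ there are $\rho,c_*>0$ with the following property.
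For every $k$, there are maximal monotone operators $T_1,T_2$ and a starting point
with $R=1$ such that Algorithm~\ref{alg}, with all stepsizes $\rho$, all relaxation
parameters $1$, and no errors, has $\|g^k\|\ge c_*k^{-\theta/2}$.
\end{theorem}
\begin{proof}
We will construct a Hilbert space $\calK$, a self-adjoint operator $\Lambda$ with
$\frac14I\le\Lambda\le MI$, and points $P_1,\ldots,P_{k+1}$, where $M>1$ depends
only on $\theta$. With $V_j=P_j-P_{j+1}$ and $X_j=P_j-\Lambda V_j$, they will have
these properties:
\begin{enumerate}
\item[(a)] the pairs $(X_j,V_j)$, $j\le k$, together with $(0,0)$ form a monotone set;
\item[(b)] $\ip{V_j}{\Lambda V_j}=\|V_j\|^2>0$ for $j\le k$;
\item[(c)] $\|P_1\|^2=O(k^\theta)$, and $\|V_k\|$ is bounded below by a positive
constant.
\end{enumerate}

\proofpart{Part 1: Properties (a)--(c) suffice}
Rescale so that $\|P_1\|=1$. Let $A$ and $B$ be the positive square roots of
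$(\Lambda-\frac14I)/(M-\frac14)$ and $(MI-\Lambda)/(M-\frac14)$. Then $A^2+B^2=I$
and $MA^2+\frac14B^2=\Lambda$. Put $\rho=2\sqrt M$, and in $\calH_0=\calK^2$ define
$z^j=(AP_j,0)$, $w_1^j=(0,BP_j)$, and
\[
x_{1,2}^j=\big(A(P_j-MV_j),\ \pm\tfrac\rho4BV_j\big),\qquad
y_{1,2}^j=\big(\tfrac\rho4AV_j,\ \pm B(P_j-\tfrac14V_j)\big).
\]
Then $x_i^j+\rho y_i^j=z^j+\rho w_i^j$ and
$\ip{x_i^j-x_i^m}{y_i^j-y_i^m}=\frac\rho4\ip{X_j-X_m}{V_j-V_m}$. The latter identity
also holds with the origin in place of the $m$th pair. By (a), the pairs
$(x_i^j,y_i^j)$ and $(0,0)$ lie in the graph of a maximal monotone operator $T_i$.
Finally, $g^j=\frac\rho2\big((AV_j,0),(0,BV_j)\big)$ and
$\varphi_j(p^j)=\frac\rho2\ip{V_j}{\Lambda V_j}$. By (b), $\alpha_j=2/\rho$, so the
projection maps $p^j$ to $p^{j+1}$. With $p^*=0$, the theorem follows from (c).

\proofpart{Part 2: A sequence with an inequality in place of (b)}
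Let $U$ be the unilateral shift on complex $\ell^2$, and let $e$ be the first basis
vector. Put $Y=U-U^*$ and $W=3I+U+U^*$. Then $I\le W\le5I$ and $WY-YW=2ee^*$. Let
$\calK_0$ be $\ell^2$ with the norm $|x|^2=\ip x{Wx}$. The function
$\phi(s)=|\exp(sY)e|^2$ satisfies $\phi\le5$, $\phi'\ge0$, and $\phi'(0)=2$. Choose
$s_0>0$ with $\phi'\ge1$ on $[0,2s_0]$. From now on, adjoints and norms refer to
$\calK_0$, where $\operatorname{Re}Y\triangleq\frac12(Y+Y^*)\ge0$.

For $L\ge1$ and $0<t\le t_0$, let
\[
Z=\ii\sqrt t\,I+t(LY-\tfrac18I),\qquad C=(I-\exp(-Z))^{-1},\qquad
\Lambda=\operatorname{Re}C.
\]
We will choose $L$ first and then take $t_0$ small. With implied constants depending
on $L$,
\[
C=Z^{-1}+\tfrac12I+O(\sqrt t)=-\ii t^{-1/2}I+\tfrac38I+LY+O(\sqrt t).
\]
Hence $\Lambda=\frac38I+L\operatorname{Re}Y+O(\sqrt t)$. For small $t_0$, this lies
between $\frac14I$ and $MI$, where $M=1+L\|Y\|$. Put
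\[
u_*=\frac{2s_0}{Lt_0},\qquad u_j=u_*+k-j,\qquad t_1=\frac{s_0}{L(u_*+k)}.
\]
Let the operators above act pointwise on
$L^2([t_1,t_0],t^{-1-\theta}dt;\calK_0)$, and set $P_j=\exp(u_jZ)e$. Then
$P_j=CV_j$, so $X_j=(C-\Lambda)V_j$. Since $C-\Lambda$ is skew-adjoint, (a) holds.

Pointwise, $V_j=\ii\sqrt t\,(I+O(\sqrt t))P_j$ and
$|P_j|^2=\exp(-tu_j/4)\phi(Ltu_j)$. For small $t_0$ it follows that
\[
|V_j|^2\le10t\exp(-tu_j/4),\qquad
\ip{V_j}{\Lambda V_j}_{\calK_0}\ge\tfrac L2\,t\exp(-tu_j/4)\,\phi'(Ltu_j).
\]
In the second bound, the term $\frac38I$ of $\Lambda$ absorbs the remainders. For
$j\le k$, the interval $[s_0/(Lu_j),2s_0/(Lu_j)]$ lies in $[t_1,t_0]$. Integrating,
and keeping only this interval in the second bound, we get
\[
\|V_j\|^2\le c_1u_j^{\theta-1},\qquad
\ip{V_j}{\Lambda V_j}\ge c_2L^\theta u_j^{\theta-1},
\]
where $c_1,c_2>0$ depend only on $\theta$. Fix $L$ with $c_2L^\theta\ge2c_1$. Then
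$\ip{V_j}{\Lambda V_j}\ge2\|V_j\|^2>0$. Property (c) holds because
$\|P_1\|^2\le5t_1^{-\theta}/\theta$ and $M\|V_k\|^2\ge c_2L^\theta u_*^{\theta-1}$.

\proofpart{Part 3: Restoring equality in (b)}
Put $b_j=\frac43\ip{V_j}{(\Lambda-I)V_j}\ge\|V_j\|^2$ for $j\le k$, and
$b_{k+1}=b_k$. Since $V_{j+1}=\exp(-Z)V_j$, we have
$b_{j+1}/b_j=1+O(\sqrt{t_0})$. For small $t_0$, diagonal dominance gives vectors
$P_1',\ldots,P_{k+1}'\in\mathbb R^{k+1}$ with the tridiagonal Gram matrix
\[
\|P_j'\|^2=b_j/2,\qquad\ip{P_j'}{P_{j+1}'}=(b_{j+1}-b_j)/4.
\]
Let $V_j'=P_j'-P_{j+1}'$ and $X_j'=P_j'-\frac14V_j'$. Then $\|V_j'\|^2=b_j$,
$\ip{X_j'}{V_j'}=(\frac14+O(\sqrt{t_0}))b_j$, and
\[
\ip{X_j'}{V_m'}+\ip{X_m'}{V_j'}=
\begin{cases}
(-\frac14+O(\sqrt{t_0}))b_j,&|j-m|=1,\\
O(\sqrt{t_0})b_j,&|j-m|=2,\\
0,&|j-m|>2.
\end{cases}
\]
So the primed pairs satisfy (a) once $t_0$ is small, independently of $k$. Now take
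the points $(P_j,P_j')$ in the direct sum, with the operator
$\Lambda\oplus\frac14I$. Property (a) is preserved, and so is (c), since
$b_1=O(1)$. Property (b) holds because
$\ip{V_j}{\Lambda V_j}+b_j/4=\|V_j\|^2+b_j$.
\end{proof}

\end{document}
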